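# Acoustic geometry of the Bernoulli perturbation with vorticity and entropy, and the sharp growth law for spherical accretion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For accretion onto black holes, we obtain the wave equation for the perturbed Bernoulli's constant without assuming that the perturbation is irrotational or isentropic. The derivation holds in Newtonian gravity and in any stationary space-time. We then determine the growth of all finite-energy linear perturbations of the polytropic Bondi and Michel flows, including the supersonic region. The energy norm of the solution operator is bounded above and below by constant multiples of $(1+t)^{1/3}$. The Bernoulli perturbation attains this rate, and it is unbounded for generic finite-energy data.

## 1. Introduction

Gas that falls onto a black hole from rest passes through a sonic surface. The basic steady solutions of this kind are those of Bondi (1952) and Michel (1972). Real inflows are never exactly steady, so one needs to know how these solutions respond to disturbances.

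That question is tied to analogue gravity. Potential perturbations of an irrotational flow propagate as a massless scalar field in an acoustic metric (Moncrief 1980; Unruh 1981; Visser 1998; Bilić 1999). Datta, Shaikh & Das (2018) showed that the perturbation of Bernoulli's constant is such a field, in Newtonian gravity and in static space-times. They examined its stability through standing waves in subsonic flows and high-frequency travelling waves.

Later work includes the Kerr metric (Shaikh 2018), nonlinear radial perturbations (Fernandes, Maity & Das 2022; Ghosh et al. 2026) and a variable adiabatic index (Das, Ghose & Das 2026). Ohnawa & Suzuki (2026) study the nonlinear stability of transonic nozzle flows. These works concern potential or one-dimensional disturbances.

A general disturbance also carries vorticity and entropy. In Newtonian acoustics these act as sources for the stagnation enthalpy (Howe 1975; Möhring 1999), and their coupling to the acoustic metric has been studied by Perez Bergliaffa et al. (2004). For spherical accretion the following is known.

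- Garlick (1979), Petterson, Silk & Ostriker (1980) and Moncrief (1980) found the flow stable. Moncrief bounded the energy of potential perturbations outside the sonic sphere. He also noted that vorticity and entropy of bounded extent are swallowed in finite time.
- Chaverra, Morales & Sarbach (2015) computed the quasi-normal frequencies of potential perturbations.
- Kovalenko & Eremin (1998) and Lai & Goldreich (2000) found that non-radial disturbances are amplified as they fall.
- Foglizzo (2001), the closest earlier work, derived the sourced equation for the Bernoulli perturbation of the Bondi flow and computed the emitted sound frequency by frequency.

To our knowledge, no sharp bound in time is known for general finite-energy perturbations.

In this work we first put the relativistic perturbation equations exactly into Newtonian form. This gives a single Bernoulli wave equation for both frameworks. We then prove that a disturbance initially inside radius $R$ is amplified up to time $T$ by at most a constant times $\min\{R,(1+T)^{1/3}\}$, uniformly in the multipole order. The bound is attained. The precise statement opens Section 4.

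The analysis is linear, and the fluid is an inviscid test fluid throughout.

## 2. Acoustic gravity with advected sources: non-relativistic framework

The gas has density $n$, specific entropy $s$ and pressure $p=e^{(\gamma-1)s}n^\gamma$. Its sound speed is given by $c^2=\gamma p/n$. Bernoulli's function $\zeta$ is the sum of the kinetic energy, the enthalpy $h$ and the potential energy per unit mass. The background flow is steady, irrotational and isentropic, with velocity $v$. The perturbation is arbitrary.

### 2.1 General procedure

Let $e$ be the Euclidean metric, and put

$$d\mu=n\,d^3x,\qquad D=\partial_t+v\cdot\nabla,\qquad \Theta=c^2/\gamma .$$

We identify vectors and one-forms by $e$. The symbol $d$ is the spatial exterior derivative and $\bar d$ the space-time one. The operator $\operatorname{div}$ is the divergence with respect to $\mu$, so $\operatorname{div}v=0$, and $\Delta=\operatorname{div}d$.

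Let $P=p'/n$, let $w$ be the one-form of $v'$, and write $s$ for the entropy perturbation. Then $n'/n=P/c^2-(\gamma-1)s/\gamma$. The linearized equations are

$$D(P/c^2)+\operatorname{div}w=0,\qquad \mathcal L_Dw+dP=-s\,d\Theta,\qquad Ds=0, \tag{1}$$

where $\mathcal L_D=\partial_t+\mathcal L_v$ is the Lie derivative along the flow. The Bernoulli perturbation is

$$\zeta'=B+\Theta s,\qquad B=P+w(v). \tag{2}$$

With the vorticity $\Omega=dw$, Cartan's formula turns the second equation of (1) into

$$\partial_tw+dB=-(i_v\Omega+s\,d\Theta). \tag{3}$$

For a space-time one-form $V$, define

$$\operatorname{Div}V=\mu^{-1}\partial_a(f^{ab}V_b),\qquad f^{ab}=\mu\,(e^{ab}-D^aD^b/c^2),\qquad \Box=\operatorname{Div}\bar d. \tag{4}$$

Here $f^{ab}$ is the usual densitized inverse acoustic metric.

For $V=w-B\,dt$ we have $V(D)=-P$, so the first equation of (1) is $\operatorname{Div}V=0$. By (3), $\partial_tV=-\bar dB-(i_v\Omega+s\,d\Theta)$. Since $\partial_t$ commutes with $\operatorname{Div}$, we obtain

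$$\boxed{\ \Box B=-\operatorname{div}(i_v\Omega+s\,d\Theta)+s\,D(D\Theta/c^2),\qquad \mathcal L_D\Omega=-ds\wedge d\Theta,\qquad Ds=0.\ } \tag{5}$$

The sources are transported independently of the sound field. This is the linearized equation of Howe (1975). For $\Omega=0$ and $s=0$ it is the equation of Datta et al. (2018).

### 2.2 Spherically symmetric radial flow

For radial inflow the background has the form

$$e=dx^2+A^2dS^2,\qquad d\mu=\rho A^2\,dx\,dS,\qquad v=-U\partial_x,\qquad \rho A^2U=\text{const}, \tag{6}$$

where $dS^2$ is the metric of the unit sphere. In the Newtonian case $dx=dr$, $A=r$, $\rho=n$, and $U$ is the inflow speed $u$. We also set $N=1$ in this case.

For $1<\gamma<5/3$ and given density and sound speed at infinity, the Bondi solution is the smooth flow that is subsonic outside a radius $r_s>0$ and supersonic inside it.

## 3. Acoustic gravity with advected sources: curved space-time background

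### 3.1 General procedure

Take any space-time $g$ with a Killing field $\partial_t$. Now $h=1+\gamma p/((\gamma-1)n)$, $c^2=\gamma p/(nh)$ and $\zeta=-hu_t$. The fluid equations are

$$\nabla_a(nu^a)=0,\qquad i_u\bar d(hu_\flat)=(p/n)\,\bar ds.$$

On a steady, irrotational, isentropic background, $hu_\flat$ is closed and $\zeta=\zeta_0$ is constant. We assume $\zeta_0>0$. We can then use the flow potential as time coordinate, so that $hu_\flat=-\zeta_0\,dt$. This is always possible locally, and it is possible globally for radial flow.

The slices of constant $t$ are orthogonal to $u$ and have lapse $N=\zeta_0/h$. Let $g_\Sigma$ be their metric. Define

$$D=Nu=\partial_t+v,\qquad e=N^{-2}g_\Sigma,\qquad d\mu=n\,d\mathrm{vol}_{g_\Sigma},\qquad P=\frac{p'}{nh},\qquad (hu_\flat)'=\zeta_0w-\zeta'dt, \tag{7}$$

with $w$ spatial. Particle conservation for the background is $\operatorname{div}v=0$. The normalization of $u$ gives

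$$h'=-(hu_\flat)'(u),\qquad (nu)'=n'u+(n\zeta_0/h)\,g_\Sigma^{-1}w.$$

The perturbed continuity equation is therefore $D(n'/n)+\operatorname{div}w=0$. As before, $n'/n=P/c^2-(\gamma-1)s/\gamma$ and $Ds=0$.

Since $h'/h=P+\Theta s$ with $\Theta=p/(nh)=c^2/\gamma$, we have $\zeta'/\zeta_0=B+\Theta s$. The spatial part of the perturbed Euler equation is

$$\partial_tw+d(\zeta'/\zeta_0)+i_v\Omega=\Theta\,ds,$$

which is (3).

Thus **equations (1)–(5) hold unchanged in every stationary space-time**, with $\zeta'/\zeta_0$ in place of $\zeta'$. The tensor in (4) becomes

$$f^{ab}=\zeta_0\sqrt{-g}\,\frac nh\left[g^{ab}+(1-c^{-2})u^au^b\right],$$

which is the relativistic acoustic metric. Also, $|w|_e$ is the size of the velocity perturbation in the comoving frame.

### 3.2 Spherically symmetric radial flow

In the Schwarzschild space-time of mass $M$, write $u=|u^r|$. Then $nur^2$ is constant, $N^2=1-2M/r+u^2$, and $g_\Sigma=N^{-2}dr^2+r^2dS^2$. The background again has the form (6), with

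$$dx=N^{-2}dr,\qquad A=r/N,\qquad U=u/N,\qquad \rho=nN^3.$$

For $1<\gamma\le5/3$ and given density at infinity, there is a unique smooth flow extending from $r=2M$ to infinity. It crosses a single sonic sphere $r_s>2M$, at a saddle point, and is subsonic outside it and supersonic inside it (Chaverra & Sarbach 2015). This is the Michel flow.

In both frameworks, the implicit function theorem shows that $c$, $N$, $\rho$, $A/r$ and $r^2U$ are analytic in $1/r$ at infinity, with positive limits.

### 3.3 The phonon sphere

High-frequency sound moves in the potential

$$Q=(c^2-U^2)/A^2=(C^2-u^2)/r^2,\qquad C=cN.$$

We need to show that $Q$ has no well in which sound could be trapped. We treat both frameworks together.

Let a dot denote $r\,d/dr$, and put

$$m=u^2/C^2,\quad \alpha=-\dot u/u,\quad \beta=-\dot n/n=2-\alpha,\quad \delta=d\ln C/d\ln n,\quad \kappa=\alpha-\delta\beta .$$

For the Bondi flow, $\delta=(\gamma-1)/2$. For the Michel flow, $\delta=(\gamma-1-3c^2)/2$ with $c^2<\gamma-1$, and $c$ increases with $n$. In both cases $-2/3<\delta<1/3$, and $\dot\delta\ge0$ wherever $\beta\ge0$.

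The derivative of Bernoulli's relation is $M/(rC^2)=\beta+m\alpha$, and $\dot m=-2m\kappa$. Differentiating once more gives

$$(1-m)\dot\alpha=\beta(1-2\delta\beta)-m\alpha(2\alpha-1)=-2\Gamma+(1-m)\alpha(2\alpha-1), \tag{8}$$

where $\Gamma=\alpha^2+\delta\beta^2-1$ and $\dot\Gamma=2\kappa\dot\alpha+\beta^2\dot\delta$.

At $r_s$ we have $\Gamma=0$ and $\kappa\ge0$. As a function of $\alpha$, $\Gamma$ is a convex quadratic with derivative $2\kappa$. It is negative at $\alpha=1/2$ and positive at $\alpha=2$. Hence $1/2<\alpha<2$ and $\kappa>0$ at $r_s$. In particular,

$$\partial_x(c-U)>0\quad\text{at }r_s. \tag{9}$$

L'Hôpital's rule in (8) gives $3\dot\Gamma=2\kappa\alpha(2\alpha-1)+\beta^2\dot\delta>0$ at $r_s$.

The inequalities $\Gamma>0$ and $1/2<\alpha<2$ therefore hold just outside $r_s$. They persist for all $r>r_s$, for three reasons:

- $\alpha$ cannot reach $1/2$ while $\Gamma\ge0$.
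- At $\alpha=2$, equation (8) gives $\dot\alpha<0$.
- At $\Gamma=0$, we have $\dot\alpha=\alpha(2\alpha-1)>0$ and $\kappa>0$, so $\dot\Gamma>0$.

It follows from (8) that $\dot\alpha<\alpha(2\alpha-1)$ for $r>r_s$.

Now $\dot Q=2C^2r^{-2}\,\Xi$, where $\Xi=m(1+\alpha)-1-\delta\beta$. At a zero of $\Xi$,

$$m(1+\alpha)=1+\delta\beta,\qquad (1-m)(1+\alpha)=\kappa,\qquad (m+\delta)(1+\alpha)=1+3\delta,$$

and so

$$(1+\alpha)\dot\Xi\le-2(1+\alpha)(1+\delta\beta)\kappa+(1+3\delta)\dot\alpha. \tag{10}$$

If $\delta\ge-1/3$, the right side is at most $-\Phi(\delta)$, where

$$\Phi(\delta)=2(1+\alpha)(1+\delta\beta)(\alpha-\delta\beta)-(1+3\delta)\alpha(2\alpha-1).$$

This function is concave in $\delta$, and it is positive at both ends of the interval:

$$\Phi(-\tfrac13)=\tfrac49(1+\alpha)^3,\qquad \Phi(\tfrac13)=\tfrac29(2\alpha-1)(2-\alpha)(5+2\alpha).$$

If $\delta<-1/3$, then $\kappa\ge\alpha$ and $|1+3\delta|<1$. The first form of (8) gives $-\dot\alpha\le m(1+\alpha)(2\alpha-1)$. The right side of (10) is then at most $m(1+\alpha)[2\alpha-1-2\alpha(1+\alpha)]<0$.

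Every critical point of $Q$ in $r>r_s$ is thus a nondegenerate maximum. Since $Q$ is positive there and vanishes at both ends, **$Q$ has exactly one critical point $r_p>r_s$, and it is a nondegenerate maximum.**

## 4. Astrophysical significance

Take a Bondi flow with $1<\gamma<5/3$ or a Michel flow with $1<\gamma\le5/3$. Fix an inner radius $r_0<r_s$, with $r_0>0$ in the first case and $r_0\ge2M$ in the second. We choose units with $r_0=1$, and put $x=0$ there. For $X=(P,w,s)$, the energy norm is

$$\|X\|^2=\int_{r\ge1}\left(P^2/c^2+|w|^2+c^2s^2\right)d\mu .$$

The system (1) is symmetric hyperbolic, and all its characteristics leave the domain at $r=1$. It therefore has a unique solution for all data of finite norm, with no boundary condition. A *shell* is a region $r_1\le r\le r_2$ with $1\le r_1<r_2<\infty$.

**Theorem.** *Let $T\ge0$, $2\le R\le\infty$ and $L=\min\{R,(1+T)^{1/3}\}$.*

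*(a) If $w(0)$ and $s(0)$ vanish for $r>R$, then*

$$\sup_{0\le t\le T}\|X(t)\|\le C_0L\,\|X(0)\|,$$

*where $C_0$ depends only on the background and $r_0$. For each shell $K$ not containing $r_p$, we also have $\int_0^T\|X\|^2_{L^2(K)}dt\le C_KL^2\|X(0)\|^2$.*

*(b) The factor $L$ in the first bound is attained up to a constant. The solution operator at time $t$ has norm comparable to $(1+t)^{1/3}$.*

*(c) Fix a shell $K$ and a multipole $l\ge1$. For every large $T$ there are nonzero data of that multipole, with $\zeta'(0)=0$, such that*

$$\|\zeta'\|_{L^2((T,T+1)\times K)}\ge c_{K,l}\,T^{1/3}\|X(0)\|,\qquad c_{K,l}>0.$$

The spherical harmonic sectors are orthogonal and evolve separately. For (a) it is therefore enough to treat one real harmonic, with constants independent of $l$. By density, we take smooth data compactly supported in $r>1$.

We write $\Lambda=l(l+1)$. The norm $\|\cdot\|_T$ is the $L^2$ norm over space and $0\le t\le T$. The signs $\lesssim$ and $\asymp$ hide constants independent of $l$, $T$, $R$ and the data.

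### 4.1 Advected wave analysis

We split the velocity into a transported part and a potential part, following Goldstein (1978).

Extend $A,\rho,U,c$ to $x<0$ as smooth positive functions that satisfy (6) and are constant for $x\ll0$. Set $r=1$ there. Extend the data by zero. On this extended space, define $s$ and a one-form $W$ by

$$Ds=0,\qquad \mathcal L_DW=-s\,d\Theta,\qquad W(0)=w(0).$$

Norms of $W$, $s$ and the fields built from them in this subsection are taken over the extended space.

**Transport.** Consider a fluid element that falls from $r_i\le R$ to $r$ within time $T$. Then $r_i^3-r^3\lesssim T$, so $r_i-r\lesssim L$ and $r_i^2-r^2\lesssim L^2$.

Along its path, the angular coordinate components of $W$ are constant, and so is $W(v)+s\Theta$. We have $U\asymp r^{-2}$, $\Theta_x=O(r^{-2})$ and $r^2(1/r-1/r_i)\le\min(r,r_i-r)$. Hence, along the path,

$$|W|\lesssim(1+L/r)\,|w(0)|+\min(r,L)\,|s|. \tag{11}$$

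The flow preserves $\mu$, so $\|W(t)\|\lesssim L\|X(0)\|$.

Put $\xi=\int_0^xdx/A$ and $\sigma=e^{|\xi|}$. Then $\sigma\asymp r$ for $x\ge0$. Define

$$[G]=\|\sigma^{-1}G\|_{\xi<0}+\sum_{j\ge0}e^{-3j/2}\|G\|_{j\le\xi<j+1}.$$

An element spends a time $\lesssim\min(T,e^{3j})$ in the $j$-th layer. By (11), the $j$-th term of $[W]$ has $L^2(0,T)$ norm at most a constant times

$$\min(1,T^{1/2}e^{-3j/2})\,\big(Le^{-j}+\min(e^j,L)\big)\|X(0)\|.$$

This term vanishes once $e^j\gg R$. The sum over $j$ is $\lesssim L\|X(0)\|$.

Along a path, the region $\xi<0$ contributes $O(1)$ to $\int\sigma^{-1}dt$. The region $\xi>0$ contributes $\lesssim r_i^2-r^2\lesssim L^2$. Altogether,

$$\big\|[W]\big\|_{L^2(0,T)}+\|\sigma^{-1/2}s\|_T\lesssim L\|X(0)\|. \tag{12}$$

**Projection.** Let $l\ge1$, and let $\mathbb P$ be the orthogonal projection onto gradients. Thus $\mathbb PG=d\eta$ with $\Delta\eta=\operatorname{div}G$. In this sector $\Lambda\|\eta/A\|^2\le\|d\eta\|^2$.

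If $\omega$ is a bounded weight with $|\omega_x|\le b\,\omega/A$, testing with $\omega^2\eta$ gives

$$(1-b^2/\Lambda)\|d(\omega\eta)\|^2\le\|d(\omega\eta)\|^2-\|\omega_x\eta\|^2\le2\|\omega G\|\,\|d(\omega\eta)\|$$

for $b^2<\Lambda$. Truncating the weight where needed, we find

$$\|\omega\,\mathbb PG\|\lesssim\|\omega G\|\quad\text{for }\omega=\sigma^{\pm1}\ (l\ge1)\quad\text{and}\quad\omega=\sigma^{-2}\ (l\ge2). \tag{13}$$

We claim that for every $l\ge1$,

$$\|\sigma^{-2}\mathbb PG\|\lesssim[G]. \tag{14}$$

By (13), we need only treat $l=1$ with $G$ supported in the $j$-th layer. For $\xi<j$, the radial factor of $\eta$ is a multiple $\eta_0$ of the solution of $(\rho A^2\eta_x)_x=2\rho\eta$ that decays as $x\to-\infty$. That solution is increasing. The exponents at infinity are $1$ and $-2$, so it grows like $r$, with derivative $\asymp1$. Therefore

$$\|\sigma^{-2}d\eta\|_{\xi<j}\lesssim|\eta_0|\lesssim e^{-3j/2}\|d\eta\|\le e^{-3j/2}\|G\|.$$

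On $\xi\ge j$ the weight itself supplies a factor $e^{-2j}$. This proves (14).

**The source of sound.** Define $\eta$, $W^\perp$ and $\pi$ by

$$d\eta=-\mathbb PW,\qquad W^\perp=W+d\eta,\qquad \pi=D\eta.$$

Then $\operatorname{div}W^\perp=0$ and $\mathcal L_DW^\perp=d\pi-s\,d\Theta$.

Let $\mathsf k=e\,\mathcal L_ve^{-1}$, acting on one-forms. Since $v$ preserves $\mu$, we have $D\operatorname{div}G=\operatorname{div}(\mathcal L_DG+\mathsf kG)$. Hence $dF=\mathbb PG$ implies $dDF=\mathbb P(\mathcal L_DG+\mathsf k(G-dF))$. This gives

$$dD^j\pi=\mathbb PG_j,\qquad G_0=s\,d\Theta-\mathsf kW^\perp,\qquad G_{j+1}=\mathcal L_DG_j+\mathsf k(G_j-dD^j\pi).$$

Now $d\Theta=O(\sigma^{-2})$ and $\mathsf k=O(\sigma^{-3})$, and their Lie derivatives along $v$ obey the same bounds. By induction,

$$|G_j|\lesssim\sigma^{-2}|s|+\sigma^{-3}\Big(|W^\perp|+\sum_{i<j}|dD^i\pi|\Big).$$

Equations (13) and (14) give $\|\sigma\,dD^j\pi\|\lesssim\|\sigma^{-1}s\|+[W]$. With (11) and (12),

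$$S:=\sum_{j=0}^2\Big(\|\sigma\,dD^j\pi\|_T+\sup_{t\le T}\|\sigma\,dD^j\pi\|\Big)\lesssim L\|X(0)\|. \tag{15}$$

Because $l\ge1$, $S$ also controls the corresponding unweighted norms of $D^j\pi$.

On $x\ge0$, solve $D\phi_0=-P$ with $\phi_0(0)=0$. By (1), $w=W+d\phi_0$. With $\phi=\phi_0-\eta$, we arrive at

$$w=W^\perp+d\phi,\qquad D\phi=-P-\pi,\qquad D(P/c^2)+\Delta\phi=0. \tag{16}$$

For $l=0$, $w$ is already a gradient. Then (16) holds with $W^\perp=0$ and $d\pi=s\,d\Theta$.

### 4.2 Travelling wave analysis

It remains to bound the sound field in (16). We use the red-shift method of Dafermos & Rodnianski (2009) and multipliers of the type used by Morawetz (1968) and Blue & Soffer (2009).

Let $l\ge1$ until Section 4.2.3. Write $x_s$ for the sonic position, put $f=1-r_p/r$, and define

$$\epsilon=\tfrac12(P^2/c^2+|d\phi|^2),\qquad E(t)=\int_{x\ge0}\epsilon\,d\mu,\qquad E_*=\sup_{t\le T}E(t),$$

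$$I^2=\int_0^T\!\!\int_{x\ge0}\left(r^{-2}f^2\epsilon+r^{-4}\phi^2\right)d\mu\,dt,\qquad \mathcal R=S^2+SI+SE_*^{1/2}.$$

We have $E(0)\lesssim\|X(0)\|^2$. Outside a bounded set, $\phi=-\eta$ is harmonic and decays at least like $r^{-2}$. Thus these quantities are finite, and no boundary terms arise at infinity.

The norm $I$ does not control $P$ at the phonon sphere. To handle this, let $k$ be $\pi$ or $\pi_t=D\pi-v(\pi)$, multiplied by a fixed smooth function of $x$ with compact support in $x>0$. Since $P=-D\phi-\pi$,

$$\iint kP\,d\mu\,dt=\iint(\phi\,Dk-k\pi)\,d\mu\,dt-\Big[\int k\phi\,d\mu\Big]_0^T=O(\mathcal R). \tag{17}$$

This step uses the two extra derivatives in (15).

#### 4.2.1 Energy and red-shift

Put $B_\phi=P+v(\phi)$ and $\mathbf j=\nabla\phi+vP/c^2$. Equations (16) say that

$$\partial_t(P/c^2)+\operatorname{div}\mathbf j=0,\qquad \partial_td\phi+dB_\phi=-d\pi.$$

Hence

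$$\partial_t\big(\epsilon+Pv(\phi)/c^2\big)+\operatorname{div}(B_\phi\mathbf j)=-\mathbf j(\pi). \tag{18}$$

Let $\mathcal E$ be the integral of this energy density over $x\ge x_s$. The density is at least $(1-U/c)\epsilon$. At $x_s$ we have $\mathbf j^x=-B_\phi/c$, so energy is lost through the sonic sphere. The total loss is

$$\mathcal F=\int_0^T\!\!\int_{x=x_s}a^2B_\phi^2\,dS\,dt,\qquad a^2=\rho A^2/c .$$

Let $\chi$ be a cutoff equal to one near $r_p$ and supported in $x>x_s$. The term $\mathbf j((1-\chi)\pi)$ integrates to $O(SI)$. For the rest,

$$\int\mathbf j(\chi\pi)\,d\mu=\int\chi\pi\,\partial_t(P/c^2)\,d\mu.$$

Integrating by parts in $t$ and using (17), we obtain

$$\sup_{t\le T}\mathcal E+\mathcal F\lesssim E(0)+\mathcal R. \tag{19}$$

To pass through the sonic sphere we use a second consequence of (16):

$$\partial_t\epsilon+\operatorname{div}(\epsilon v+P\nabla\phi)=\mathcal Q-\langle d\phi,d\pi\rangle,$$

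$$\mathcal Q=U_x\phi_x^2-\frac{Uc_x}{c^3}P^2+\frac{UA_x}{A}|\nabla_\perp\phi|^2 .$$

Multiplying by $e^{\lambda_0x}$ produces the quadratic form $\lambda_0(P\phi_x-U\epsilon)+\mathcal Q$.

On $[0,x_s]$, the form $P\phi_x-U\epsilon$ is negative semidefinite. It degenerates only at $x_s$, in the direction $P=c\phi_x$, $\nabla_\perp\phi=0$. In that direction $\mathcal Q=(U_x-c_x)\phi_x^2$, which is negative by (9). By compactness, for large $\lambda_0$ the total form is negative definite on $[0,x_s+\varepsilon]$ for some small $\varepsilon>0$. The boundary term at $x=0$ has the favourable sign.

Cut off the weight in the layer $[x_s+\varepsilon,x_s+2\varepsilon]$, chosen to lie inside $r_p$. The resulting energy $E_{\rm in}$ satisfies

$$\frac{dE_{\rm in}}{dt}+\varepsilon_1E_{\rm in}\lesssim\int_{x_s+\varepsilon}^{x_s+2\varepsilon}\epsilon\,d\mu+\|d\pi\|^2,\qquad\varepsilon_1>0. \tag{20}$$

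Gronwall's inequality and (19) give

$$E_*+\mathcal F\lesssim E(0)+\mathcal R. \tag{21}$$

#### 4.2.2 Non-radial waves

We now bound $I$. In $x>x_s$, put

$$\nu=(c^2-U^2)/c,\qquad \mathcal M=U/c,\qquad Z=\nu\partial_x+\mathcal M\partial_t .$$

Here and in Section 4.2.3, a prime means $\nu\partial_x$, and the spherical harmonic is factored out. Define

$$\psi=a\phi,\qquad y_0=a(U\phi_x-P),\qquad y_1=a(c\phi_x-\mathcal MP)+a'\phi,\qquad q=a''/a+\Lambda Q.$$

Then (16) becomes

$$\begin{aligned}\psi_t&=y_0-a\pi,& Z\psi&=y_1-\mathcal Ma\pi,\\ \partial_ty_1&=Zy_0-(a\pi)',&\qquad \partial_ty_0&=Zy_1-q\psi+\mathcal Ma'\pi.\end{aligned} \tag{22}$$

By Section 3.2, $a''/a=O(\nu r^{-3})$ and $(a''/a)'=O(\nu r^{-4})$. By Section 3.3, $-fQ'\gtrsim\nu f^2r^{-3}$.

**The main multiplier.** Let $\theta=\varepsilon_2\nu f^2r^{-2}$ with $\varepsilon_2$ small, and let $b=f'/2-\theta$. Set

$$J^0=fy_0y_1+b\psi y_0,\qquad J^1=-\tfrac12f(y_0^2+y_1^2-q\psi^2)-b\psi y_1+\tfrac12b'\psi^2.$$

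From (22), $\partial_tJ^0+ZJ^1=-\mathcal K+\mathcal Z$, where

$$\mathcal K=\theta y_0^2+(f'-\theta)y_1^2-\left(\tfrac12fq'+\theta q+\tfrac14f'''-\tfrac12\theta''\right)\psi^2,$$

$$\mathcal Z=f\left[\mathcal Ma'\pi y_1-(a\pi)'y_0-\mathcal Mq\psi a\pi\right]-ba\pi(y_0-\mathcal My_1)+\mathcal M(ba'-b'a)\psi\pi .$$

Integrate against $dt\,dx/\nu$. The boundary density on a time slice is $(J^0+\mathcal MJ^1)/\nu$. We have

$$y_0y_1-\tfrac12\mathcal M(y_0^2+y_1^2)=-\tfrac12(y_0-y_1)^2+\tfrac12(1-\mathcal M)(y_0^2+y_1^2).$$

Each of $y_0-y_1$, $1-\mathcal M$, $q$, $b$ and $b'$ contains a factor $\nu$. The slice terms are therefore $O(E_*)$. At $x_s$ we have $J^1=-fa^2B_\phi^2$, which contributes $O(\mathcal F)$.

Every term of $\mathcal Z$ also contains a factor $\nu$. Using $y_0-\mathcal My_1=-a(1-\mathcal M^2)P-\mathcal Ma'\phi$, the Cauchy–Schwarz inequality bounds all these terms by $SI$, with one exception. The exception is the term proportional to $b\pi P$ near $r_p$, which is covered by (17).

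Put $\mathcal B=E_*+\mathcal F+\mathcal R$ and

$$\mathcal K_+=\iint_{x>x_s}\left(f^2r^{-2}y_0^2+r^{-2}y_1^2+\Lambda f^2r^{-3}\psi^2\right)dx\,dt .$$

For small $\varepsilon_2$, the form $\mathcal K/\nu$ dominates this integrand up to an error $O(r^{-4}\psi^2)$. Beyond a fixed radius $R_1$, that error is absorbed for every $l\ge1$. Thus

$$\mathcal K_+\lesssim\mathcal B+\Psi,\qquad \Psi=\iint_{r_s<r<R_1}\psi^2\,dx\,dt. \tag{23}$$

**Large $l$.** Away from $r_p$, the contribution to $\Psi$ is $\lesssim\Lambda^{-1}\mathcal K_+$. Near $r_p$, integrate

$$Z(\chi f\psi^2)=(\chi f)'\psi^2+2\chi f\psi\,(y_1-\mathcal Ma\pi).$$

Since $f'>0$, this gives $\Psi\lesssim\Lambda^{-1/2}\mathcal K_++\mathcal B$. Hence $\mathcal K_++\Psi\lesssim\mathcal B$ for all $l$ above some fixed $l_0$.

**Bounded $l$.** Let $H_0$ be the solution of $(a^2H_0')'=\Lambda a^2QH_0$ that is regular at $x_s$ and equals one there. It exists because $x_s$ is a regular singular point with double exponent zero. It is nondecreasing, and the exponents at infinity are $l$ and $-l-1$, so $H_0\asymp r^l$.

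Put $H=aH_0$, $\lambda=H'/H$ and $y_2=y_1-\lambda\psi$. Then $\lambda=O(\nu/r)$ and $\lambda'+\lambda^2=q$. Equations (22) give

$$\partial_ty_0=Zy_2+\lambda y_2+e_0,\qquad \partial_ty_2=Zy_0-\lambda y_0+e_2,$$

$$e_0=\mathcal M(a'-\lambda a)\pi,\qquad e_2=-a\pi'-(a'-\lambda a)\pi.$$

Define $\omega$ by $\omega(x_s)=1$ and $\omega'=-(2|\lambda|+\nu r^{-2})\omega$. It is positive and bounded. Then

$$\begin{aligned}&\partial_t(-\omega y_0y_2)+Z\big(\tfrac12\omega(y_0^2+y_2^2)\big)\\&\quad=-\omega\left[\Big(|\lambda|-\lambda+\frac{\nu}{2r^2}\Big)y_0^2+\Big(|\lambda|+\lambda+\frac{\nu}{2r^2}\Big)y_2^2\right]-\omega(y_2e_0+y_0e_2).\end{aligned} \tag{24}$$

The boundary terms are estimated as before. The Cauchy–Schwarz inequality then gives $\iint\omega r^{-2}y_2^2\,dx\,dt\lesssim\mathcal B$.

Let $\hat\psi=\psi/H$, so that $Z\hat\psi=(y_2-\mathcal Ma\pi)/H$. For $\varrho>R_1$, let $\chi_\varrho$ be $1/r_s-1/r$ times a cutoff that falls from one to zero on $\varrho\le r\le2\varrho$. Integrate $Z(\chi_\varrho\hat\psi^2)$, and note that $\chi_\varrho/\nu$ is bounded. We obtain

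$$\Psi\lesssim\iint_{r_s<r<\varrho}r^{-2}\hat\psi^2\,dx\,dt\lesssim\varrho^{-1}\iint_{\varrho<r<2\varrho}\hat\psi^2\,dx\,dt+C_\varrho\mathcal B\lesssim\varrho^{-2l}\mathcal K_++C_\varrho\mathcal B .$$

The implicit constants do not depend on $\varrho$, and $l\ge1$. For large $\varrho$, equation (23) again gives $\mathcal K_++\Psi\lesssim\mathcal B$. Only finitely many $l$ are involved, so this is uniform.

**Closing the estimate.** On $x\ge x_s+\varepsilon$, the variables $(y_0,y_1,\psi)$ determine $(P,d\phi)$, and $\mathcal K_++\Psi$ controls that part of $I^2$. The time integral of (20) controls the remaining part. Thus $I^2\lesssim\mathcal B$. Combined with (21), this gives $E_*+I^2\lesssim E(0)+\mathcal R$, and hence

$$E_*+I^2\lesssim E(0)+S^2\lesssim L^2\|X(0)\|^2. \tag{25}$$

#### 4.2.3 Radial waves

For $l=0$, use (24) with $H=a$. Then $y_2=ac\,\mathbf j^x$, $e_0=0$, $e_2=-a\pi'$ and $\omega\asymp r^{-2}$. Only $P$, $\phi_x$ and $\pi_x=s\Theta_x$ occur. Put

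$$I_0^2=\iint_{x>x_s}(r^{-4}y_0^2+r^{-3}y_2^2)\,dx\,dt,\qquad S_0=\|r^{3/2}\pi_x\|_T .$$

By (12), $S_0\lesssim L\|X(0)\|$. The source terms in both (18) and (24) integrate to $O(S_0I_0)$. Together with (20), these identities give

$$I_0^2\lesssim E_*+\mathcal F+S_0I_0,\qquad E_*+\mathcal F\lesssim E(0)+S_0I_0+S_0^2.$$

Hence $E_*+I_0^2\lesssim L^2\|X(0)\|^2$. The time-integrated energy near and inside the sonic sphere is bounded by (20).

Finally, $w=W^\perp+d\phi$ and $\|W^\perp\|\le\|W\|$. Equations (11), (12), (14), (25) and the radial estimate give both bounds of part (a) in each sector. Summing over sectors proves (a).

### 4.3 Disturbances that attain the bound

Let $\tau=t+\int_0^xdx/U$. Then $D\tau=0$, and on each time slice $d\mu$ is a constant multiple of $d\tau\,dS$. Let $Y$ be a spherical harmonic with $l\ge1$, and let $*$ denote rotation through a right angle on the sphere.

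The fields $P=s=0$, $w=F(\tau-t_1)\,{*dY}$ solve (1) exactly. This is the familiar spin-up of infalling gas. Their norm satisfies

$$\|X(t)\|^2=\text{const}\cdot\int F(\tau-t_1)^2A^{-2}\,d\tau .$$

Fix $Y$, and fix a nonzero smooth $F$ supported in $[0,1]$. At $t=t_1$ the disturbance occupies a fixed shell. At $t=0$ it lies at $r\asymp(1+t_1)^{1/3}$. Therefore

$$\|X(t_1)\|\asymp(1+t_1)^{1/3}\|X(0)\|.$$

Take $t_1$ to be the smaller of $T$ and a small multiple of $R^3$. This proves (b) for large $L$, and for bounded $L$ the time $t=0$ suffices.

These solutions have $\zeta'=0$, so (c) needs different data. Take $P=s=0$ and $w=F(\tau-T)\,dY$ at $t=0$, with $F$ smooth and compactly supported. Then $\zeta'(0)=0$, and $\|X(0)\|\asymp T^{-1/3}$ for large $T$.

The vorticity is transported, so $i_v\Omega=-F_\tau(\tau-T)\,dY$ at all times. Equation (5) becomes

$$\Box B=-\Lambda A^{-2}F_\tau(\tau-T)\,Y. \tag{26}$$

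On $(T,T+1)\times K$, the quantity $\tau-T$ ranges over an interval independent of $T$. Choose $F$ with $F_\tau=1$ on that interval.

Multiply (26) by $\vartheta(t-T,x)Y$, where $\vartheta\ge0$ is a fixed nonzero test function supported in this region, and integrate by parts. The right side gives a nonzero constant independent of $T$. The left side is at most a constant times $\|B\|_{L^2((T,T+1)\times K)}$, because $\Box$ has time-independent coefficients. So this norm is bounded below independently of $T$. Since $s=0$, $\zeta'$ is a constant multiple of $B$. This proves (c) and completes the proof of the theorem. ∎

## 5. Concluding remarks

The acoustic metric governs the Bernoulli perturbation for arbitrary linear disturbances of a steady, irrotational, isentropic ideal gas. Equation (5) holds in Newtonian gravity and in every stationary space-time, including that of a rotating black hole.

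For spherical accretion, the theorem has three consequences.

1. **Potential disturbances stay bounded.** For potential, isentropic data one may take $W=0$ and $\pi=0$ in Section 4.2. The energy is then uniformly bounded, including in the supersonic region. This agrees with Moncrief (1980) and Datta et al. (2018).

2. **There is no exponential instability.** Every finite-energy disturbance is $o(t^{1/3})$. Indeed, data of bounded support are dense and give bounded solutions, and the solution operator is $O(t^{1/3})$.

3. **Boundedness fails in general.** Let $\varepsilon(T)>0$ be any function tending to zero, and fix a shell $K$. By (c) and the uniform boundedness principle, a residual set of finite-energy data satisfies

$$\limsup_{T\to\infty}\frac{\|\zeta'\|_{L^2((T,T+1)\times K)}}{\varepsilon(T)\,T^{1/3}}=\infty .$$

The exponent has a simple origin. Gas arriving at time $t$ started at a radius of order $t^{1/3}$, and conservation of angular momentum amplifies its transverse velocity by that factor. The upper bound shows that buoyancy, the generation of sound and trapping at the phonon sphere do not increase this rate.

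The growth law refers to the energy norm and to spherical backgrounds. We have not addressed its nonlinear saturation, its counterpart for rotating discs, or the Newtonian case $\gamma=5/3$, where the sonic point lies at the origin.

## References

- Bilić, N., 1999. Class. Quantum Grav. 16, 3953.
- Blue, P., Soffer, A., 2009. J. Funct. Anal. 256, 1.
- Bondi, H., 1952. MNRAS 112, 195.
- Chaverra, E., Morales, M. D., Sarbach, O., 2015. Phys. Rev. D 91, 104012.
- Chaverra, E., Sarbach, O., 2015. Class. Quantum Grav. 32, 155006.
- Dafermos, M., Rodnianski, I., 2009. Comm. Pure Appl. Math. 62, 859.
- Das, A., Ghose, S., Das, T. K., 2026. arXiv:2606.11964.
- Datta, S., Shaikh, M. A., Das, T. K., 2018. New Astron. 63, 65.
- Fernandes, K., Maity, S., Das, T. K., 2022. Phys. Rev. D 106, 025020.
- Foglizzo, T., 2001. A&A 368, 311.
- Garlick, A. R., 1979. A&A 73, 171.
- Ghosh, R., Ghose, S., Raychaudhuri, B., Das, A., Das, T. K., 2026. arXiv:2605.04158.
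- Goldstein, M. E., 1978. J. Fluid Mech. 89, 433.
- Howe, M. S., 1975. J. Fluid Mech. 71, 625.
- Kovalenko, I. G., Eremin, M. A., 1998. MNRAS 298, 861.
- Lai, D., Goldreich, P., 2000. ApJ 535, 402.
- Michel, F. C., 1972. Astrophys. Space Sci. 15, 153.
- Möhring, W., 1999. A well posed acoustic analogy based on a moving acoustic medium. arXiv:1009.3766.
- Moncrief, V., 1980. ApJ 235, 1038.
- Morawetz, C. S., 1968. Proc. R. Soc. A 306, 291.
- Ohnawa, M., Suzuki, M., 2026. arXiv:2610.33951.
- Perez Bergliaffa, S. E., Hibberd, K., Stone, M., Visser, M., 2004. Physica D 191, 121.
- Petterson, J. A., Silk, J., Ostriker, J. P., 1980. MNRAS 191, 571.
- Shaikh, M. A., 2018. Class. Quantum Grav. 35, 055002.
- Unruh, W. G., 1981. Phys. Rev. Lett. 46, 1351.
- Visser, M., 1998. Class. Quantum Grav. 15, 1767.
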